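\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}


\begin{document}

\title{The subalgebra property for free products of lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Powell and Tsinakis asked in which varieties of lattice-ordered groups free products have the subalgebra property, as they do in the Abelian variety. We prove that the property fails in every variety that is not representable. We also prove that it fails in every non-Abelian variety that is solvable, is weakly Abelian, satisfies no group law, or contains a totally ordered copy of $\Z\wr\Z$. One class of varieties is left undecided, and we know no example of a variety in that class.
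\end{abstract}

\bigskip
\noindent{\Large\bf Introduction}
\bigskip

A {\em lattice-ordered group}, or {\em $\ell$-group}, is a group with a lattice order that is invariant under left and right multiplication. Homomorphisms, $\ell$-subgroups and varieties are understood with respect to both the group and the lattice operations. If the order is total, we speak of an {\em o-group}. An $\ell$-group is {\em representable} if it is a subdirect product of o-groups. It is {\em weakly Abelian} if $gag^{-1}\leq a^2$ for all $g$ and all $a\geq 1$. We use the same adjectives for a variety all of whose members have the property. A variety is {\em solvable} if its members are solvable groups of bounded derived length.

Two members $A$ and $B$ of a variety $\V$ have a coproduct $A\sqcup B$ in $\V$, called their {\em $\V$-free product} \cite{HS,PT84}. It contains both factors. The variety has the {\em subalgebra property} if

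\medskip
\noindent $(S)$ {\em for all $A,B\in\V$ and all $\ell$-subgroups $A'\leq A$ and $B'\leq B$, the natural homomorphism $A'\sqcup B'\to A\sqcup B$ is injective.}
\medskip

\noindent In other words, $A'$ and $B'$ generate their own free product inside $A\sqcup B$. For free products of abstract groups, this is immediate from normal forms. Powell and Tsinakis established $(S)$ for Abelian $\ell$-groups \cite{PT83}, and asked which other varieties have it. Their question is recorded, in abbreviated wording and with no partial answer listed, as Problem 1.37 in \cite{BGKM}. A weak form of $(S)$ was studied by Ton \cite{Ton}.

The closest earlier work concerns the amalgamation property, which implies $(S)$ by an argument of J\'onsson \cite{Jonsson}. Pierce showed that amalgamation fails for the variety of all $\ell$-groups \cite{Pierce}. Glass, Saracino and Wood showed that it fails for o-groups \cite{GSW}, and further representable varieties were treated in \cite{PT89}. Gurchenkov proved that a variety with the amalgamation property is representable (see the comment on Problem 1.27 in \cite{BGKM}). Our first result reaches Gurchenkov's conclusion from the weaker hypothesis $(S)$.

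\medskip
\noindent{\bf Theorem A:} {\em A variety of $\ell$-groups with the subalgebra property is representable.}
\medskip

In particular, $(S)$ fails for the variety of all $\ell$-groups and for that of normal-valued $\ell$-groups. For these two, finitely generated Abelian factors already give a counterexample, as we show in \S\ref{sec example}.

The proof of Theorem A uses an element that is disjoint from one of its conjugates, and representable $\ell$-groups have no such elements. For them we use the uniqueness of square roots, which is also the source of the non-amalgamation results in \cite{GSW,PT89}. To apply it to free products, we put it in the form of an inequality. We then violate this inequality by perturbing one generator of an o-group without changing the ordering.

\medskip
\noindent{\bf Theorem B:} {\em Let $\V$ be a non-Abelian variety of $\ell$-groups. Then $\V$ does not have the subalgebra property in any of the following cases:

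\noindent $(i)$ $\V$ is solvable;

\noindent $(ii)$ $\V$ contains an o-group whose underlying group is $\Z\wr\Z$;

\noindent $(iii)$ $\V$ satisfies no non-trivial group law;

\noindent $(iv)$ $\V$ is weakly Abelian.}
\medskip

This covers the variety of all representable $\ell$-groups, the variety generated by the nilpotent ones, and every variety generated by a totally ordered non-Abelian free group. For some individual varieties, the failure of $(S)$ may also be extractable from the non-amalgamation examples cited above. The point of Theorems A and B is their range.

Together, the two theorems fall short of a complete answer in one respect. They do not decide $(S)$ for varieties as in the following question, of which we know no example.

\medskip
\noindent{\bf Question:} Is there a representable variety that is neither solvable nor weakly Abelian, satisfies a non-trivial group law, and contains no totally ordered copy of $\Z\wr\Z$?
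\medskip

If there is none, then the Abelian variety is the only non-trivial variety of $\ell$-groups with the subalgebra property.

\section{Identities with parameters}

We begin by recalling some standard facts, for which we refer to \cite{Darnel}. We write $|g|=g\vee g^{-1}$, and we call $g$ and $h$ {\em disjoint} if $|g|\wedge|h|=1$. A proper convex $\ell$-subgroup $P$ is {\em prime} if, for $a,b\geq1$, the condition $a\wedge b\in P$ implies that $a\in P$ or $b\in P$.

\medskip
\noindent $(F1)$ If $e,e'\geq 1$ and $1\leq y\leq ee'$, then $y=y_1y_2$ with $1\leq y_1\leq e$ and $1\leq y_2\leq e'$.

\smallskip
\noindent $(F2)$ Disjoint elements commute. The elements disjoint from every member of a given set form a convex $\ell$-subgroup.

\smallskip
\noindent $(F3)$ The minimal prime subgroups of an $\ell$-group have trivial intersection. If all of them are normal, the $\ell$-group is representable.

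\smallskip
\noindent $(F4)$ An o-group is a topological group for its order topology. Let $g\neq1$ be an element of an o-group, let $C$ be the smallest convex subgroup containing $g$, and let $D$ be the largest one not containing $g$. Then $C/D$ embeds in the ordered group of real numbers, and each of its order-preserving automorphisms is the multiplication by a positive number.
\medskip

We will often use that ultraproducts and subgroups of o-groups in $\V$ are again o-groups in $\V$.

\begin{defn}
Let $A\in\V$, and let $t(z)$ be an expression built from a variable $z$ and elements of $A$ using the group and lattice operations. We say that $t(z)=1$ is an {\em identity over $A$} if it holds whenever we apply a homomorphism $A\to G$ to the parameters, with $G\in\V$, and give $z$ any value in $G$.
\end{defn}

An inequality $f\leq g$ is regarded as the equation $(g^{-1}f)\vee1=1$.

\begin{lem}\label{lem criterion}
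{\em Suppose that $\V$ has the subalgebra property, and let $A'$ be an $\ell$-subgroup of $A\in\V$. Then every identity over $A$ whose parameters lie in $A'$ is an identity over $A'$.}
\end{lem}

\noindent{\em Proof:} Let $B$ be the free $\ell$-group of $\V$ on one generator $z$. By the universal properties, $t(z)=1$ is an identity over $A$ if and only if $t(z)$ is trivial in $A\sqcup B$. The same holds for $A'$. The lemma now follows from the injectivity of $A'\sqcup B\to A\sqcup B$. $\hfill\square$

\section{Proof of Theorem A}

Throughout this section, $\V$ is a variety that is not representable.

\subsection{Two disjoint families of conjugates}

\begin{lem}\label{lem disjoint}
{\em Let $P$ be a minimal prime subgroup of an $\ell$-group $G$, and let $x\in G$ satisfy $x^kPx^{-k}\neq P$ for $1\leq k\leq m$. Then there is $a>1$ such that $a\wedge x^kax^{-k}=1$ for $1\leq k\leq m$.}
\end{lem}

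\noindent{\em Proof:} Put $P_k=x^kPx^{-k}$. Being distinct minimal primes, $P$ and $P_k$ are incomparable. Choose positive elements $f\in P_k\setminus P$ and $g\in P\setminus P_k$. Then $f\wedge g\in P\cap P_k$, so the positive elements
$$p_k=(f\wedge g)^{-1}f,\qquad q_k=(f\wedge g)^{-1}g$$
satisfy $p_k\notin P$, $q_k\notin P_k$ and $p_k\wedge q_k=1$. Let
$$a=\bigwedge_{k=1}^m\,(p_k\wedge x^{-k}q_kx^k).$$
Since $P$ is prime, $a\notin P$, and hence $a>1$. Moreover, $a\wedge x^kax^{-k}\leq p_k\wedge q_k=1$. $\hfill\square$

\begin{lem}\label{lem families}
{\em There are $G\in\V$, elements $a>1$ and $x\geq1$ of $G$, and an integer $n\geq1$ such that, for $a'=xax^{-1}$ and $b=x^n$, we have}
\begin{equation}\label{eq families}
b^kab^{-k}\wedge a'=1\quad\text{ for all }k\in\Z.
\end{equation}
\end{lem}

\noindent{\em Proof:} Consider all triples $(G,x,P)$, where $G\in\V$, $x\geq1$ is an element of $G$, and $P$ is a minimal prime subgroup of $G$. To each triple we associate the size of the orbit of $P$ under conjugation by $\langle x\rangle$.

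\medskip
\noindent{\bf Case 1:} These sizes have no finite upper bound.

For every $m$, Lemma \ref{lem disjoint} gives a member of $\V$ with elements $x_m\geq1$ and $a_m>1$ such that $a_m$ is disjoint from $x_m^ka_mx_m^{-k}$ for $1\leq k\leq m$. In a non-principal ultraproduct, we obtain $x\geq1$ and $a>1$ such that the conjugates $x^kax^{-k}$, $k\in\Z$, are pairwise disjoint. Then (\ref{eq families}) holds with $n=2$.

\medskip
\noindent{\bf Case 2:} These sizes are at most $m$.

Let $n=m!$. By $(F3)$, some $G\in\V$ has a minimal prime subgroup that is not normal. An $\ell$-group is generated by its positive elements, so some $x\geq1$ fails to normalize this subgroup. Lemma \ref{lem disjoint} gives $a>1$ with $a\wedge a'=1$.

Every minimal prime $Q$ of $G$ contains $a$ or $a'$, and is normalized by $b=x^n$. Hence $Q$ contains $b^kab^{-k}\wedge a'$. By $(F3)$, this element is trivial. $\hfill\square$

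\subsection{Separating the two families}

Let $G,a,a',x,b$ be as in Lemma \ref{lem families}, and let $A'$ be the $\ell$-subgroup of $G$ generated by $a$, $a'$ and $b$. Let $I$ be the convex $\ell$-subgroup of $A'$ generated by $\{b^kab^{-k}\mid k\in\Z\}$, and define $I'$ in the same way from $a'$.

By (\ref{eq families}), each generator of $I$ is disjoint from each generator of $I'$. Applying $(F2)$ twice, we see that each element of $I$ is disjoint from each element of $I'$. In particular, $I$ and $I'$ commute and have trivial intersection.

\begin{lem}\label{lem normal}
{\em Both $I$ and $I'$ are normal in $A'$.}
\end{lem}

\noindent{\em Proof:} The normalizer of $I$ in $A'$ contains $a$, $a'$ and $b$, so it suffices to show that it is an $\ell$-subgroup. Let $g$ normalize $I$, and put $h=g\vee1$, so that $h^{-1}=g^{-1}\wedge1$. For $c\in I$ with $c\geq1$, we have
$$1\leq hch^{-1}\leq gcg^{-1}\vee c,\qquad 1\leq h^{-1}ch\leq g^{-1}cg\vee c.$$
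By convexity, $h$ normalizes $I$. A subgroup closed under $g\mapsto g\vee1$ is an $\ell$-subgroup, so $I$ is normal. The argument for $I'$ is the same. $\hfill\square$

\bigskip
\noindent{\em Proof of Theorem A:} By Lemma \ref{lem normal} and the equality $I\cap I'=\{1\}$, we can regard $A'$ as an $\ell$-subgroup of
$$A=A'/I'\times A'/I\in\V,$$
the product being ordered coordinatewise. Here $a$ lies in the first factor and $a'$ in the second. Let $e=((a\vee b)I',1)$ and $e'=(1,(a'\vee b)I)$. Then
\begin{equation}\label{eq split}
e\wedge e'=1,\qquad 1\leq a\leq e,\qquad 1\leq a'\leq e',\qquad 1\leq b\leq ee'.
\end{equation}
We claim that
\begin{equation}\label{eq identity}
yay^{-1}\wedge a'=1,\quad\text{ where } y=(z\vee1)\wedge b,
\end{equation}
is an identity over $A$.

Indeed, the relations (\ref{eq split}) are preserved by every homomorphism defined on $A$. By $(F1)$ we can write $y=y_1y_2$ with $1\leq y_1\leq e$ and $1\leq y_2\leq e'$. The element $y_2$ is disjoint from $a$, hence commutes with it. Therefore
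$$1\leq yay^{-1}=y_1ay_1^{-1}\leq e^2.$$
Since $e^2$ is disjoint from $e'$, the claim follows.

The parameters of (\ref{eq identity}) lie in $A'$, but it is not an identity over $A'$. To see this, take the inclusion $A'\to G$ and $z=x$. Then $y=x\wedge x^n=x$, and the left-hand side equals $a'\neq1$. By Lemma \ref{lem criterion}, $\V$ does not have the subalgebra property. $\hfill\square$

\subsection{An example}\label{sec example}

Let $G=\Z^2\rtimes\langle x\rangle$, where $x$ has infinite order and exchanges the basis elements $a$ and $a'$ of $\Z^2$. Declare $a^i(a')^jx^k\geq1$ if $k>0$, or if $k=0$ and $i,j\geq0$. This makes $G$ an $\ell$-group, and $b=x^2$ is central, so (\ref{eq families}) holds.

In this case $A'$ is free Abelian of rank three, and $A$ is the product of two copies of the lexicographically ordered group $\Z^2$. The embedding is
$$a^i(a')^jb^k\longmapsto\big((k,i),(k,j)\big).$$
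Let $z$ be the positive generator of the o-group $\Z$. In any variety containing $G$, the element $(z\wedge b)a(z\wedge b)^{-1}\wedge a'$ is non-trivial in $A'\sqcup\Z$ and trivial in $A\sqcup\Z$.

\section{Proof of Theorem B}

By Theorem A, we may assume from now on that $\V$ is representable.

\subsection{Solvable varieties}

\begin{prop}\label{prop solvable}
{\em A solvable variety with the subalgebra property is Abelian.}
\end{prop}

\noindent{\em Proof:} We may assume that $\V$ is non-trivial. Let $k\geq1$ be the largest derived length of a member of $\V$. Choose $A\in\V$ and $a\neq1$ in the $(k-1)$-th derived subgroup of $A$. The two copies of $a$ in $A\sqcup A$ lie in its $(k-1)$-th derived subgroup, so they commute.

Let $A'$ be the $\ell$-subgroup generated by $a$. By $(S)$, the two copies of $a$ also commute in $A'\sqcup A'$. Now $A'$ is generated as a group by the disjoint elements $a\vee1$ and $a^{-1}\vee1$, at least one of which is non-trivial. Hence it has a homomorphism onto the o-group $\Z$ sending $a$ to a generator.

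Consequently, given $G\in\V$ and $g,h\geq1$ in $G$, there is a homomorphism $A'\sqcup A'\to G$ sending the two copies of $a$ to $g^{\pm1}$ and $h^{\pm1}$. Thus $g$ and $h$ commute, and $G$ is Abelian. $\hfill\square$

\medskip
This proves case $(i)$.

\subsection{Square roots and perturbations}

If $z^2=x^2$ in an o-group, then $z=x$. The next lemma is a quantitative form of this fact, in which $x$ appears only through $x^2$ and $xsx^{-1}$.

\begin{lem}\label{lem root}
{\em Let $x,s,z$ be elements of a representable $\ell$-group. Put $d=x^2$, $u=xsx^{-1}$ and $r=|d^{-1}z^2|$. Then}
\begin{equation}\label{eq root}
r^{-1}s\,r^{-1}\leq z^{-1}uz\leq r\,s\,r.
\end{equation}
\end{lem}

\noindent{\em Proof:} It suffices to work in an o-group. Write $z=x\varepsilon$. Then $d^{-1}z^2=(x^{-1}\varepsilon x)\varepsilon$, and the two factors have the same sign. Hence $|\varepsilon|\leq r$, that is, $r^{-1}\leq\varepsilon^{\pm1}\leq r$. Since $z^{-1}uz=\varepsilon^{-1}s\varepsilon$, the inequalities follow. $\hfill\square$

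\medskip
Now let $T=\langle x,s\rangle$ be an o-group whose underlying group is one of the following:

\smallskip
\noindent -- the free group with basis $x,s$;

\noindent -- the group $\Z\wr\Z$, with $x$ generating the acting group and the elements $x^ksx^{-k}$ forming a basis of the base group.
\smallskip

\noindent No assumption is made on the ordering. We put $d=x^2$, $u=xsx^{-1}$ and $T'=\langle d,s,u\rangle$. We regard $T$ as a subgroup of a non-principal ultrapower $T^*$ indexed by the natural numbers.

\begin{lem}\label{lem perturb}
{\em There is an order-preserving homomorphism $\varphi:T'\to T^*$ such that $\varphi(d)=d$, $\varphi(s)=s$ and $\varphi(u)\neq u$.}
\end{lem}

\noindent{\em Proof:} Let $M=T$ in the free case, and let $M$ be the base group in the wreath product case. For each $m\in M$, there is a group homomorphism $\varphi_m:T'\to T$ with
$$\varphi_m(d)=d,\qquad\varphi_m(s)=s,\qquad\varphi_m(u)=um.$$
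In the free case, this is because $d,s,u$ is a Schreier basis of a subgroup of index two. In the other case, $T'=M\rtimes\langle d\rangle$, and $M$ is a free $\Z[d^{\pm1}]$-module with basis $s,u$.

We next find non-trivial elements $m_j\in M$ converging to $1$ in the order topology. A least element of $\{g\in T\mid g>1\}$ would be central, and $T$ has trivial center. As $T$ is countable, there is therefore a sequence $g_j>1$ converging to $1$. If $g_j\in M$, let $m_j=g_j$. Otherwise we are in the wreath product case and $g_j$ does not commute with $s$, and we let $m_j=g_jsg_j^{-1}s^{-1}\in M$. By $(F4)$, $m_j\to1$.

Let $\varphi(g)\in T^*$ be the class of the sequence $(\varphi_{m_j}(g))_j$. For each $g\in T'$, continuity gives $\varphi_{m_j}(g)\to g$. So, if $g>1$, then $\varphi_{m_j}(g)>1$ for all large $j$, and $\varphi(g)>1$. Finally, $\varphi(u)\neq u$ because no $m_j$ is trivial. $\hfill\square$

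\begin{prop}\label{prop root}
{\em If $\V$ contains an o-group $T$ as above, then it does not have the subalgebra property.}
\end{prop}

\noindent{\em Proof:} Since $T$ is totally ordered, $T'$ is an $\ell$-subgroup, and the map $\varphi$ of Lemma \ref{lem perturb} preserves the lattice operations. By Lemma \ref{lem root}, the two inequalities (\ref{eq root}) are identities over $T$. Their parameters $d,s,u$ lie in $T'$.

If $\V$ had the subalgebra property, they would be identities over $T'$ by Lemma \ref{lem criterion}. Apply $\varphi$ to the parameters and take $z=x\in T^*$. Then $r=1$, and (\ref{eq root}) becomes $x^{-1}\varphi(u)x=s$. This contradicts $\varphi(u)\neq u$. $\hfill\square$

\medskip
This proves case $(ii)$. Case $(iii)$ follows from Proposition \ref{prop root} and the next lemma, which is due to Medvedev (see Problem 1.11 in \cite{BGKM}). We include the short argument.

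\begin{lem}
{\em If $\V$ satisfies no non-trivial group law, then it contains a totally ordered free group of rank two.}
\end{lem}

\noindent{\em Proof:} List the non-trivial elements of the free group $F_2$ as $w_1,w_2,\ldots$. Two non-trivial normal subgroups of $F_2$ have non-trivial intersection. So, for each $j$, there is $v_j\neq1$ lying in the normal closure of each of $w_1,\ldots,w_j$.

Since $v_j$ is not a law and $\V$ is representable, some o-group in $\V$ has elements $x_j,s_j$ with $v_j(x_j,s_j)\neq1$. Then $w_i(x_j,s_j)\neq1$ for $i\leq j$. In a non-principal ultraproduct, the classes of $(x_j)$ and $(s_j)$ freely generate a free group. $\hfill\square$

\subsection{Weakly Abelian varieties}

Case $(iv)$ follows from cases $(i)$ and $(ii)$ together with

\begin{prop}\label{prop weakly}
{\em If $\V$ is weakly Abelian and contains no o-group whose underlying group is $\Z\wr\Z$, then $\V$ is solvable.}
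\end{prop}

For the rest of this section, $\V$ is as in Proposition \ref{prop weakly}. We write $\gamma_k$ for the terms of the lower central series. We will use Zelmanov's theorem \cite{Zelmanov}: {\em for every $k$ there is $c$ such that any Lie algebra over $\C$ satisfying $(\mathrm{ad}\,Y)^k=0$ for all of its elements $Y$ is nilpotent of class at most $c$.}

\begin{lem}\label{lem polynomial}
{\em There is a non-constant $p\in\Z[X]$ with the following property. If $M$ is an Abelian subgroup of an o-group in $\V$, and $x$ normalizes $M$, then $p$ annihilates $M$ when $X$ acts as conjugation by $x$.}
\end{lem}

\noindent{\em Proof:} Suppose not, and list the non-constant polynomials as $p_1,p_2,\ldots$. For each $j$, the product $p_1\cdots p_j$ fails to have the property. Hence there are $M_j$ and $x_j$ as in the statement, and $s_j\in M_j$ annihilated by none of $p_1,\ldots,p_j$.

In a non-principal ultraproduct, we obtain elements $x$ and $s$ such that the conjugates $x^ksx^{-k}$ commute and are linearly independent over $\Z$. No non-trivial power of $x$ commutes with $s$, so none lies in the subgroup generated by these conjugates. Thus $\langle x,s\rangle\cong\Z\wr\Z$, contrary to our assumption. $\hfill\square$

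\begin{lem}\label{lem nilpotent}
{\em There are an integer $c$ and a function $m\mapsto k(m)$ such that, for every nilpotent o-group $Q\in\V$ generated by $m$ elements, $\gamma_{c+1}(Q)$ is Abelian and $\gamma_{k(m)}(Q)$ is trivial.}
\end{lem}

\noindent{\em Proof:} Let $n$ be the degree of the polynomial $p$ of Lemma \ref{lem polynomial}, and let $M$ be a maximal Abelian normal subgroup of $Q$. Since $Q$ is finitely generated, torsion-free and nilpotent, $M$ is free Abelian of finite rank and is its own centralizer. Therefore $Q/M$ acts faithfully on $M\otimes\C$, by matrices that are upper unitriangular in a suitable basis. Each of these matrices $g$ satisfies $p(g)=0$, and hence
\begin{equation}\label{eq unipotent}
(g-1)^n=0.
\end{equation}

The Zariski closure $U$ of $Q/M$ is a unipotent group that also satisfies (\ref{eq unipotent}). Its Lie algebra consists of the logarithms of its elements. So every $Y$ in this Lie algebra satisfies $Y^n=0$, and therefore $(\mathrm{ad}\,Y)^{2n-1}=0$. By Zelmanov's theorem, the Lie algebra, and with it $U$, is nilpotent of class at most some $c$ depending only on $n$. Thus $\gamma_{c+1}(Q)\leq M$, which proves the first assertion.

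The free nilpotent group of class $c$ and rank $m$ is polycyclic. Hence, for some $h$ depending only on $c$ and $m$, there are $g_1,\ldots,g_h\in Q/M$ such that every element of $Q/M$ has the form $g_1^{e_1}\cdots g_h^{e_h}$ with $e_i\in\Z$. By (\ref{eq unipotent}), each power of $g_i$ is a linear combination of the matrices $(g_i-1)^j$ with $0\leq j<n$. So the linear span of $Q/M$ has dimension at most $n^h$.

The span $J$ of the matrices $g-1$, $g\in Q/M$, is then a nilpotent associative algebra of dimension less than $n^h$. Its powers decrease strictly until they vanish, so $J^{n^h}=0$. Since $\gamma_{c+1}(Q)\leq M$, we can take $k(m)=c+1+n^h$. $\hfill\square$

\bigskip
\noindent{\em Proof of Proposition \ref{prop weakly}:} Let $T\in\V$ be an o-group generated by $m$ elements, and let $k=k(m)$. We claim that $\gamma_k(T)$ is trivial.

Suppose not. The subgroup $\gamma_k(T)$ is the normal closure of the finitely many left-normed commutators of weight $k$ in the generators. Choose $g$ among them with $|g|$ largest, so that $g\neq1$. Let $D\subset C$ be the convex subgroups associated to $g$ in $(F4)$.

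Since $T$ is weakly Abelian, its convex subgroups are normal. In particular, $\gamma_k(T)\leq C$. Each $t\in T$ acts on $C/D$ as the multiplication by some $\lambda>0$. The weakly Abelian law, applied to the powers of $t$, gives $\lambda^j\leq2$ for all $j\in\Z$, and so $\lambda=1$. Hence $\gamma_{k+1}(T)\leq D$.

Thus $T/D$ is a nilpotent o-group in $\V$ generated by $m$ elements, and the image of $g$ is a non-trivial element of $\gamma_k(T/D)$. This contradicts Lemma \ref{lem nilpotent} and proves the claim.

Every finitely generated o-group $T\in\V$ is therefore nilpotent, and $\gamma_{c+1}(T)$ is Abelian by Lemma \ref{lem nilpotent}. Since $c$ does not depend on $T$, all o-groups in $\V$ have derived length at most $c+1$. As $\V$ is representable, so do all of its members. $\hfill\square$

\medskip
The proof of Theorem B is now complete.

\end{document}
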